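# A short proof of the Barto–Kazda characterization of absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barto and Kazda proved that a subuniverse $B$ of a finite idempotent algebra is absorbing if and only if it is Jónsson absorbing and the algebra has no $B$-blocker. We give a short proof based on one substitution rule for terms. The only external result used is Ramsey's theorem for pairs.

## 1. The theorem

Throughout, $\mathbf A$ is a finite idempotent algebra and $B$ is a subuniverse. "Term" means term operation of $\mathbf A$, and $\langle x,y\rangle$ is the subuniverse generated by $x$ and $y$. We write $X^*$ for the set of finite words over $X$, including the empty word, and we identify words with tuples. The following definitions are those of [4].

- $B$ **absorbs** $\mathbf A$ if some term takes a value in $B$ whenever at most one of its arguments lies outside $B$.

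- $B$ **Jónsson absorbs** $\mathbf A$ if there are ternary terms $d_0,\dots,d_n$ with $d_i(B,A,B)\subseteq B$ for all $i$ and
$$d_0(x,y,z)=x,\qquad d_i(x,y,y)=d_{i+1}(x,x,y)\quad(i<n),\qquad d_n(x,y,z)=z.$$

- A **$B$-blocker** is a pair $(C,D)$ such that $D$ is a subuniverse meeting $B$, $\emptyset\ne C\subseteq D\setminus B$, and $D^m\setminus(D\setminus C)^m$ is a subuniverse of $\mathbf A^m$ for every $m\geq1$.

**Theorem** (Barto and Kazda [4, Theorem 2]). *$B$ absorbs $\mathbf A$ if and only if $B$ Jónsson absorbs $\mathbf A$ and $\mathbf A$ has no $B$-blocker.*

### Previous work

For finite idempotent algebras, the theorem refines the fact that having a near unanimity term is equivalent to having both Jónsson terms and a cube term [5, 9]. Blockers were introduced by Marković, Maróti and McKenzie [8], and Kearnes and Szendrei [7] studied them without finiteness assumptions. The directed form of Jónsson terms is from [6].

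Barto and Kazda used the theorem to show that absorption is decidable. Barto and Bulín [3] proved that Jónsson absorption alone implies absorption when $\mathbf A$ is finitely related. We know of no proof of the general theorem other than the one in [4].

### What is new

The contribution is the proof. The hard direction in [4] rests on twelve auxiliary statements. We replace them with five short lemmas, of which the key one is the substitution rule, Lemma 2.

| Step | In [4] | Here |
|---|---|---|
| Reduce to inputs $(p,\dots,p,a,q,\dots,q)$ | A characterization of absorption by essential relations, then Ramsey's theorem (Proposition 16, Lemma 18) | One induction using Ramsey's theorem (Lemma 1) |
| Arrange that $p=q$ | Connectivity of a digraph pp-defined from a relation of large arity (Lemmas 7, 10, 11, 19, Corollary 20) | Evaluation of one ternary term (Lemma 3) |
| Produce a blocker | An infinitary relation, an extremal choice among relations derived from it, a fence argument, and a simultaneous induction on two families of relations (Lemmas 9, 21–24) | Comparison of two words of length two, then a minimal hitting set (Lemmas 4 and 5) |

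Several ideas are borrowed. From [4] we keep the Ramsey pattern, the minimization of $\langle p,q\rangle$, and the use of a generating pair to fill a coordinate of a symmetric relation. Such symmetric relations also appear in [2], for singletons in Taylor algebras. The induction in Lemma 1 follows the interpolation argument of Baker and Pixley [1]. The matrix in Lemma 5 is a block version of a standard one; see [7, Lemma 2.1].

## 2. The easy direction

If $B$ is empty, both conditions in the theorem hold, with projections as witnesses. So assume from now on that $B\neq\emptyset$.

Let a $k$-ary term $t$ witness absorption. Put $d_0=x$ and $d_{k+1}=z$. For $1\le i\le k$ put $d_i=t(z,\dots,z,y,x,\dots,x)$, with $y$ in position $i$. These terms witness Jónsson absorption.

Suppose $(C,D)$ is a $B$-blocker, and take $c\in C$ and $b\in B\cap D$. The $k$ tuples $(b,\dots,b,c,b,\dots,b)$ lie in $D^k\setminus(D\setminus C)^k$. Applying $t$ to them gives a tuple in $B^k$, which has no entry in $C$. This is a contradiction.

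## 3. The hard direction

Fix terms $d_0,\dots,d_n$ witnessing Jónsson absorption. We show that if $B$ does not absorb $\mathbf A$, then there is a $B$-blocker.

### Triples and substitution

A **triple** is an element $\tau=(p,a,q)$ of $B\times A\times B$. Given an $m$-ary term $f$, put
$$f_i(x)=f(p,\dots,p,x,q,\dots,q)\qquad(x\text{ in position }i).$$
The **children** of $\tau$ under $f$ are the triples
$$\tau_i=\bigl(f_i(p),\,f_i(a),\,f_i(q)\bigr),\qquad i=1,\dots,m.$$
We write $\tau\Rightarrow\tau_1\cdots\tau_m$ if this word is the list of children of $\tau$ under some term.

Call $\tau$ **good** if some term $f$ satisfies $f_i(a)\in B$ for all $i$. Equivalently, $\tau\Rightarrow W$ for some word $W$ over $B^3$. Otherwise call $\tau$ **bad**. Triples in $B^3$ are good.

**Lemma 1.** *If every triple is good, then $B$ absorbs $\mathbf A$.*

*Proof.* Choose a witnessing term for each triple, and let $k$ bound their arities. By Ramsey's theorem [10], there is an $N$ with the following property: whenever the pairs from a set of size at least $N$ are coloured by triples, some subset of size $k+1$ has all its pairs of one colour.

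Let $X$ be the set of tuples in $A^N$ with at most one entry outside $B$. We show by induction on $|J|$ that every $J\subseteq X$ is mapped into $B$ by some term. The case $J=X$ is the lemma.

If $|J|<N$, then a projection works. Otherwise write $J=\{\mathbf x_1,\dots,\mathbf x_m\}$, and by induction let $t_i$ map $J\setminus\{\mathbf x_i\}$ into $B$. Colour each pair $i<j$ by the triple
$$\bigl(t_i(\mathbf x_j),\ t_i(\mathbf x_i),\ t_j(\mathbf x_i)\bigr).$$
Take $i_1<\dots<i_{k+1}$ with all pairs of one colour $(p,a,q)$. Let $f$, of arity $\ell\le k$, witness that this triple is good, and put $t=f(t_{i_1},\dots,t_{i_\ell})$. For $j\le\ell$ we have
$$t(\mathbf x_{i_j})=f(p,\dots,p,a,q,\dots,q)\in B,$$
with $a$ in position $j$. At every other member of $J$, all arguments of $f$ lie in $B$. So $t$ maps $J$ into $B$. ∎

**Lemma 2** (Substitution). *Let $\tau,\sigma$ be triples and $U,V,W$ words of triples. If $\tau\Rightarrow U\sigma V$ and $\sigma\Rightarrow W$, then $\tau\Rightarrow UWV$. In particular, if all children of $\tau$ under some term are good, then $\tau$ is good.*

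*Proof.* Let $\tau=(p,a,q)$. Let $f(\mathbf x,y,\mathbf z)$ witness $\tau\Rightarrow U\sigma V$, where $y$ occupies the position $i$ of $\sigma$. Let the $k$-ary term $g$ witness $\sigma\Rightarrow W$. We compute the children of $\tau$ under
$$h(\mathbf x,y_1,\dots,y_k,\mathbf z)=g\bigl(f(\mathbf x,y_1,\mathbf z),\dots,f(\mathbf x,y_k,\mathbf z)\bigr).$$

For a position in $\mathbf x$ or $\mathbf z$, all the $y_j$ receive the same value, so $h$ agrees with $f$ by idempotence. These positions give $U$ and $V$.

For the position of $y_j$, we evaluate the map
$$y\mapsto g\bigl(f_i(p),\dots,f_i(p),f_i(y),f_i(q),\dots,f_i(q)\bigr)$$
at $p,a,q$. This gives the $j$-th child of $\sigma=(f_i(p),f_i(a),f_i(q))$ under $g$. So these positions give $W$.

For the last assertion, replace each child of $\tau$ in turn by a word over $B^3$. ∎

### A bad triple with equal ends

**Lemma 3.** *If there is a bad triple, then there is one of the form $(b,a,b)$.*

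*Proof.* Choose a bad triple $(p,a,q)$ with $|\langle p,q\rangle|$ least, and suppose $p\neq q$. Put $p_i=d_i(p,p,q)$, so that $p_0=p$, $p_n=q$ and $p_{i+1}=d_i(p,q,q)$.

Let $i$ be the last index with $p\in\langle p_i,q\rangle$. Then $i<n$ by idempotence. Write $p=g(p_i,q)$ for a binary term $g$, and put $r=g(p_{i+1},q)$. By the choice of $i$,
$$\langle r,q\rangle\subseteq\langle p_{i+1},q\rangle\subseteq\langle p,q\rangle\setminus\{p\}.$$

The term $f(x,y,z)=g(d_i(x,y,z),z)$ satisfies $f(p,p,q)=p$, $f(p,q,q)=r$ and $f(p,a,q)\in B$. The children of $(p,a,q)$ under $f$ are therefore
$$\bigl(r,\,f(a,q,q),\,q\bigr),\qquad \bigl(p,\,f(p,a,q),\,r\bigr),\qquad \bigl(p,\,f(p,p,a),\,p\bigr).$$
The first and third are good by minimality, and the second lies in $B^3$. By Lemma 2, $(p,a,q)$ is good, a contradiction. ∎

### The words derived from a minimal bad triple

Assume now that $B$ does not absorb $\mathbf A$. By Lemmas 1 and 3 there is a bad triple $(b,a,b)$. Fix one for which $D=\langle a,b\rangle$ has least size.

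For $u\in D$, abbreviate the triple $(b,u,b)$ to the letter $u$. By idempotence, the children of $u$ under $f$ are again letters of $D$, namely the elements $f(b,\dots,b,u,b,\dots,b)$. Define
$$L=\{w\in D^*: a\Rightarrow w\beta\text{ for some }\beta\in B^*\}.$$
In the following five facts, $u,v$ are letters of $D$ and $w,w'$ are words over $D$.

**(L1)** *$a\in L$ and $L\cap B^*=\emptyset$.* The identity term gives the first statement. The second holds because $a$ is bad.

**(L2)** *$L$ is closed under permuting letters, inserting $b$, and deleting letters that lie in $B$.* For these, respectively, permute the variables of a witnessing term, add a dummy variable, or move the letter into $\beta$.

**(L3)** *The words in $L$ of any fixed length are closed under applying terms coordinatewise.* Let $f^1,\dots,f^k$ witness $w_1,\dots,w_k\in L\cap D^m$. By appending dummy variables we may assume that these terms have the same arity. For any $k$-ary term $g$, the term $g(f^1,\dots,f^k)$ then witnesses $g(w_1,\dots,w_k)\in L$, because $B$ is a subuniverse.

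**(L4)** *If $wu\in L$ and $u$ is good, then $w\in L$. If $wa\in L$ and $w'\in L$, then $ww'\in L$.* Substitute for the last letter using Lemma 2, and delete the extra letters from $B$ using (L2).

**(L5)** *If $w\in L$, $wu\in L$ and $u$ is bad, then $wv\in L$ for every $v\in D$.* By minimality, $\langle u,b\rangle=D$, so $v=g(u,b)$ for some term $g$. We have $wb\in L$ by (L2). Applying $g$ to $wu$ and $wb$ gives $wv\in L$, by (L3) and idempotence.

**Lemma 4.** *There is $c\in D$ such that $cw\in L$ for every $w\in D^*$.*

*Proof.* Put $a_i=d_i(a,a,b)$, so that $a_{i+1}=d_i(a,b,b)$. By (L1), $a_0=a\in L$ and $a_n=b\notin L$. Choose $i$ with $a_i\in L$ and $a_{i+1}\notin L$. Put $c=a_i$ and $e=d_i(b,b,a)$.

The terms $d_i(x,x,y)$ and $d_i(x,y,z)$ give, respectively,
$$a\Rightarrow c\ e\qquad\text{and}\qquad a\Rightarrow a_{i+1}\ d_i(b,a,b)\ e.$$
Since $d_i(b,a,b)\in B$, both $ce$ and $a_{i+1}e$ lie in $L$. As $a_{i+1}\notin L$, (L4) shows that $e$ is bad. Applying (L5) to $c$ and $ce$ now gives
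$$ca\in L.$$
The letter $c$ is bad as well, since otherwise (L4) would put the empty word in $L$.

We prove $cw\in L$ by induction on the length of $w$, starting from $c\in L$. Suppose $cw\in L$. Since $ca\in L$, (L4) gives $ccw\in L$, and so $cwc\in L$ by (L2). Applying (L5) to $cw$ and $cwc$ gives $cwv\in L$ for every $v\in D$. ∎

### The blocker

Call a word $w\in D^*$ **full** if $ww'\in L$ for all $w'\in D^*$. By (L2), every word over $D$ with a full subword is full. By (L3) and idempotence, applying a term coordinatewise to full words of equal length gives a full word.

By (L1), every full word has a letter in $D\setminus B$. Choose an inclusion-minimal set $C\subseteq D\setminus B$ such that every full word has a letter in $C$.

**Lemma 5.** *$(C,D)$ is a $B$-blocker.*

*Proof.* We have $b\in D\cap B$. The one-letter word $c$ of Lemma 4 is full, so $C\ne\emptyset$. It remains to show that $D^m\setminus(D\setminus C)^m$ is a subuniverse for every $m$.

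Suppose not. Then there are a $k$-ary term $f$ and tuples $\mathbf r_1,\dots,\mathbf r_k\in D^m$, each with an entry in $C$, such that $f(\mathbf r_1,\dots,\mathbf r_k)$ has no entry in $C$. For each $i$, read off $\mathbf r_1,\dots,\mathbf r_k$ at a coordinate where $\mathbf r_i$ has an entry in $C$. This gives a column $\mathbf x_i\in D^k$ whose $i$-th entry $u_i$ lies in $C$, while $f(\mathbf x_i)\notin C$.

By the minimality of $C$, there is a full word $w_i$ with no letter in $C\setminus\{u_i\}$. Turn $w_i$ into a matrix $M_i$ with $k$ rows: replace each occurrence of $u_i$ by the column $\mathbf x_i$, and each other letter $v$ by the constant column $(v,\dots,v)$. Then row $i$ of $M_i$ is $w_i$, and $f$ maps every column of $M_i$ outside $C$.

Every row of the matrix
$$(\,M_1\mid M_2\mid\cdots\mid M_k\,)$$
is full, because row $i$ contains $w_i$. Applying $f$ to its columns therefore gives a full word with no letter in $C$. This contradicts the choice of $C$. ∎

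Thus, if $B$ Jónsson absorbs $\mathbf A$ but does not absorb it, then $\mathbf A$ has a $B$-blocker. Together with Section 2, this proves the theorem. ∎
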